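\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[DIV=10]{typearea}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cited}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\fl}{{\overline{\mathbb{F}}_\ell}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ra}{\rightarrow}
\newcommand{\sra}{\twoheadrightarrow}
\newcommand{\hra}{\hookrightarrow}
\newcommand{\ho}{\mathrm{Hom}}
\newcommand{\irr}{\mathfrak{Irr}}
\newcommand{\rep}{\mathfrak{Rep}}
\newcommand{\mt}{\mathrm{Mat}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\fo}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
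\newcommand{\ol}{\overline}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cut}[2]{\langle #1,#2\rangle}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Multiplicities and Howe duality in the $\ell$-modular theta correspondence of type II}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the $\fl$-modular theta correspondence for $(\mathrm{GL}_n(D),\mathrm{GL}_m(D))$, where $D$ is a non-archimedean local division algebra with residue field $\mathbb F_q$ and $\ell\nmid q$. We prove that Howe duality holds if and only if $\ell$ does not divide the number of $n\times m$-matrices of full rank over $\mathbb F_q$. More generally, we express the multiplicities through strict polynomial functors, except for one explicit family of pairs, for which we give upper and lower bounds. Let $d$ be the order of $q$ modulo $\ell$. For $n\equiv m$ mod $d$ our result extends a theorem of Droschl to division algebras. For $n\not\equiv m$ mod $d$ it corrects that theorem: the multiplicities are unbounded in this case too, and obey a different rule. If $\max(n,m)<d\ell$, all multiplicities are given by a closed product formula.
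\end{abstract}

\section{Introduction}
Let $D$ be a finite-dimensional central division algebra over a non-archimedean local field $\mathrm F$, and let $q$ be the cardinality of the residue field of $D$. Throughout, $\ell\nmid q$ is a prime, $d$ is the multiplicative order of $q$ modulo $\ell$, and representations are smooth with coefficients in $\fl$. We set $G_n=\mathrm{GL}_n(D)$, write $\irr_n$ for its irreducible representations, and let $\nu(g)$ be the module of $g\in G_n$ acting on $D^n$.

The group $G_n\times G_m$ acts on the Schwartz space $S(\mt_{n,m})$ of $n\times m$-matrices over $D$ by $(g,g')f(z)=f(g^{-1}zg')$. The theta correspondence of type II asks for the numbers
\[\mult(\pi,\pi')=\dim\ho_{G_n\times G_m}\bigl(S(\mt_{n,m}),\ \nu^{\frac{n-1}{2}}\pi\otimes\nu^{\frac{m+1-2n}{2}}\pi'^\lor\bigr),\qquad\pi\in\irr_n,\ \pi'\in\irr_m.\]
The twists and the contragredient only serve to simplify later formulas. For $n\le m$ we say that \emph{Howe duality holds} if $\sum_{\pi'}\mult(\pi,\pi')=1$ for all $\pi$ and $\sum_{\pi}\mult(\pi,\pi')\le1$ for all $\pi'$.

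With complex coefficients Howe duality is a theorem of M\'inguez \cite{Min08}. He also proved it for banal $\ell$, that is for $d>m$, and found counterexamples for some other primes, see \cite{MinR}. Our first result gives the exact range.

\begin{theorem}\label{T:howe}
Let $1\le n\le m$. Howe duality holds for $(G_n,G_m)$ if and only if
\[\ell\nmid(q^m-1)(q^m-q)\cdots(q^m-q^{n-1}).\]
\end{theorem}

It is a consequence of a description of the multiplicities. The closest earlier work is that of Droschl \cite{Dro}, who treats $D=\mathrm F$. He discovered that the multiplicities are related to the action of two symmetric groups on the set $\mathfrak{PP}_{r,s}$ of partial permutations, through the numbers
\[d_{\lambda,\mu}=\dim\ho_{S_r\times S_s}(\fl[\mathfrak{PP}_{r,s}],D_\lambda\otimes D_\mu),\]
where $D_\lambda$ and $D_\mu$ are simple modules. His main theorem is stated for all $n$ and $m$. However, for $n\not\equiv m$ mod $d$ the recursion in \cite[\S5.3]{Dro} can only return the multiplicities $0$ and $1$, and Remark \ref{R:example} shows directly that larger ones occur. This case takes up most of the present paper.

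To state the results we need some notation. Let $L(\lambda)\subseteq\nabla(\lambda)$ be the simple and the costandard strict polynomial functor of highest weight $\lambda$, so that $L(1^k)=\Lambda^k$. The \emph{width} of a functor is the largest $\kappa_1$ among its composition factors $L(\kappa)$. Let $\nabla^\circ(\lambda)$ be the largest subfunctor of $\nabla(\lambda)$ in which $L(\lambda)$ is the only composition factor of width $\lambda_1$. For $1\le W\le\infty$ set
\[c_W(X',X)=\dim\{\phi\colon X'\otimes\Lambda^{N-\deg X'}\ra\Lambda^{N-\deg X}\otimes X\ :\ \mathrm{Im}(\phi)\text{ has width}\le W\}.\]
The statements below hold for every sufficiently large $N$.

Let $a\in\{0,\ldots,d-1\}$ be the residue of $m-n$. In Section \ref{S:skeleton} we attach to each irreducible representation a \emph{shell} and a \emph{skeleton}. They depend on $a$, are read off from Jacquet modules, and together determine the representation. The shell is a list of irreducible representations. If $a=0$, the skeleton is a partition.

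\begin{theorem}\label{T:zero}
We have $\mult(\pi,\pi')=0$ unless $\pi$ and $\pi'$ have the same shell. If they do, $a=0$, and their skeletons are $\lambda$ and $\mu$, then
\[\mult(\pi,\pi')=c_\infty(L(\mu),L(\lambda)).\]
\end{theorem}

If the transposes $\lambda^t,\mu^t$ are $\ell$-regular, this number is $d_{\lambda^t,\mu^t}$. So for $D=\mathrm F$ and $a=0$, Theorem \ref{T:zero} is essentially Droschl's theorem.

If $a\neq0$, the skeleton is a triple $s=(P,\lambda,I)$, where $\lambda$ is a partition and $P,I$ are finite sets of positive integers. An entry $0$ in such a set is always to be discarded. Let $w=w(s)$ be the largest integer occurring in $s$, and set
\[s^\dagger=(I,\lambda,P),\qquad\ol s=(P\sd\{w\},\ol\lambda,I\sd\{w\}).\]
Here $\sd$ is the symmetric difference, and $\ol\lambda$ is obtained from $\lambda$ by adding a part $w$ if $w\in P\cap I$, by removing one if $w\notin P\cup I$, and by doing nothing otherwise. The empty triple has $w=0$ and is fixed. We consider pairs of triples up to the equivalence generated by
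\[(s,s')\sim(s'^\dagger,s^\dagger),\qquad(s,s')\sim(\ol{s'},\ol s).\]
A class has at most four elements. Let $s=(P,\lambda,I)$, $s'=(P',\mu,I')$ and $W=w(s)$. We call $(s,s')$ \emph{adjacent} if
\[I=I',\qquad W\in P,\qquad P\sd P'=\{W-1,W\},\qquad w(s')\in\{W-1,W\}.\]
An adjacent pair is \emph{regular} if $w(s')\notin I$, and \emph{exceptional} if $w(s')=W-1\in P\cap I$.

\begin{theorem}\label{T:main}
Let $a\neq0$ and let $\pi,\pi'$ have the same shell. Then $\mult(\pi,\pi')=0$ unless their pair of skeletons is equivalent to a regular or an exceptional pair $(s,s')$. With the notation above, if $(s,s')$ is regular, then
\[\mult(\pi,\pi')=\begin{cases}c_W(L(\mu),L(\lambda))&\text{if }W-1\in P',\\c_W(L(\mu),\nabla^\circ(W,\lambda))&\text{if }W-1\notin P'.\end{cases}\]
If $(s,s')$ is exceptional, then
\[c_W(L(\mu),L(W,\lambda))\le\mult(\pi,\pi')\le c_W(L(\mu),\nabla^\circ(W,\lambda)).\]
\end{theorem}

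Here $(W,\lambda)=(W,\lambda_1,\lambda_2,\ldots)$. To make these numbers explicit, define for $\lambda_1,\mu_1\le W$
\[p_W(\lambda,\mu)=\prod_{1\le i<W}\max\bigl(0,\ 1+\min(\lambda^t_i,\mu^t_i)-\max(\lambda^t_{i+1},\mu^t_{i+1})\bigr).\]

\begin{theorem}\label{T:product}
The multiplicity in Theorem \ref{T:zero} is at most $p_\infty(\lambda,\mu)$. The multiplicity in Theorem \ref{T:main} is at most $p_W(\lambda,\mu)$ if $W-1\in P'$, and at most $p_W((W,\lambda),\mu)$ otherwise. If $\max(n,m)<d\ell$, equality holds in all cases, including the exceptional one.
\end{theorem}

Some questions remain open. For $\max(n,m)\ge d\ell$ we do not determine the exact multiplicity of an exceptional pair, and we have no closed formula for the numbers $c_W$, which include the numbers $d_{\lambda,\mu}$. We also do not describe skeletons in terms of multisegments.

The proofs do not use the rank filtration. In Section \ref{S:inter} we identify the multiplicity space with a space of intertwining operators between two representations induced with long characters. As in \cite{Min08} and \cite{Dro}, the Fourier transform supplies a symmetry. The idea of stripping off factors until a skeleton remains is taken from \cite{Dro}. Polynomial functors enter through the imaginary Schur--Weyl duality of Kleshchev and Muth \cite{KM}. The triples are a form of the Lusztig data of affine $\mathfrak{sl}_2$ Mirkovi\'c--Vilonen polytopes, see \cite{BDKT} and \cite{TW}, and we prove what we need about them in Section \ref{S:skeleton}. The four theorems are proved in Section \ref{S:theta}.

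\section{The setup}
We fix a square root of $q$ in $\fl$, equal to $1$ if $d=1$.

\subsection{Partitions and polynomial functors}
We write $\lambda^-=(\lambda_2,\lambda_3,\ldots)$ and identify finite sets of positive integers with strict partitions. For the highest weight theory used here see \cite{Don} and \cite{Jan}. We need three standard facts.
\begin{enumerate}
\item[(P1)] If $X$ has socle $L(\lambda)$ and $X/L(\lambda)$ has width $<\lambda_1$, then $X\hra\nabla^\circ(\lambda)$. Indeed, $\lambda$ is a maximal weight of $X$, so $X\hra\nabla(\lambda)$.
\item[(P2)] We have $\nabla^\circ(W,\lambda)\hra\Sym^W\otimes L(\lambda)$, and $\nabla^\circ(W,\lambda)=\nabla(W,\lambda)$ if $|\lambda|<\ell$. Indeed, taking the part of weight $W$ in the first variable is exact and left adjoint to $\Sym^W\otimes-$. It kills functors of width $<W$, and sends $L(W,\lambda)$ to $L(\lambda)$ and $\nabla(W,\lambda)$ to $\nabla(\lambda)$.
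\item[(P3)] A functor of width $\le W$ is a subquotient of a sum of functors $\Lambda^{k_1}\otimes\cdots\otimes\Lambda^{k_W}$, $k_i\ge0$. Indeed, these contain all indecomposable tilting objects of width $\le W$ as summands.
\end{enumerate}

\begin{lemma}\label{L:pieri}
Let $\lambda_1,\mu_1\le W$ and $X\subseteq\nabla(\lambda)$. Then $c_W(L(\mu),X)\le p_W(\lambda,\mu)$. Equality holds if $X=\nabla(\lambda)$ and $\nabla(\mu)$ is simple.
\end{lemma}
\begin{proof}
Let $\Delta(\mu)\sra L(\mu)$ be the Weyl functor. It suffices to show $c_W(\Delta(\mu),\nabla(\lambda))=p_W(\lambda,\mu)$. By Pieri's formula, $\Delta(\mu)\otimes\Lambda^{N-|\mu|}$ has a Weyl filtration with one factor $\Delta(\kappa)$ for each $\kappa$ of size $N$ such that $\kappa/\mu$ is a vertical strip. Its largest quotient of width $\le W$ is filtered by those factors with $\kappa_1\le W$. The dual statement holds for $\Lambda^{N-|\lambda|}\otimes\nabla(\lambda)$. So we have to count the $\kappa$ with $\kappa_1\le W$ for which $\kappa/\lambda$ and $\kappa/\mu$ are vertical strips. The conditions are
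\[\max(\lambda^t_{i+1},\mu^t_{i+1})\le\kappa^t_{i+1}\le\min(\lambda^t_i,\mu^t_i)\qquad(1\le i<W),\]
and $\kappa_1^t$ is determined by $N$.
\end{proof}

\subsection{Representation theory of $G_n$}
Let $\rep_n$ be the category of representations of $G_n$ of finite length. We write $\times$ for normalized parabolic induction and $r$ for the normalized Jacquet functors. By \cite[II.2, II.3.8]{Vig96} there are two adjunctions
\[\ho(X,Y_1\times Y_2)=\ho(r(X),Y_1\otimes Y_2),\qquad\ho(Y_2\times Y_1,X)=\ho(Y_1\otimes Y_2,r(X)).\]
By the Geometric Lemma, $r(X\times Y)$ is filtered by terms which we write as $(X_1\times Y_1)\otimes(X_2\times Y_2)$. They are induced from Jacquet modules ``$X_1\otimes X_2$'' of $X$ and ``$Y_1\otimes Y_2$'' of $Y$. The product $\times$ is commutative in the Grothendieck group \cite[Proposition 2.6]{MS}.

The \emph{segment} $[b,c]$ is the character $\nu^{(b+c)/2}$ of $G_{c-b+1}$. Its Jacquet modules are the $[b,k]\otimes[k+1,c]$, and $[b+d,c+d]=[b,c]$. We call the characters $\nu^i$ of $G_1$ \emph{letters}. An irreducible representation is \emph{pure} if it embeds in a product of letters. It is then also a quotient of such a product. It is \emph{inert} if it embeds in a product of cuspidal representations which are not letters. The product of a letter and a cuspidal representation which is not a letter is irreducible, see \cite{MS}, \cite{MSt}.

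\subsection{Words and weights}\label{S:words}
Assume $d>1$. Then Iwahori subgroups have pro-order prime to $\ell$. Taking Iwahori-fixed vectors identifies the category of finite-dimensional modules of the affine Hecke algebra of $\mathrm{GL}_n$ with parameter $q$ with the quotient of $\rep_n$ by the representations without such vectors. This is compatible with $\times$ and $r$, see \cite{Vig98}, \cite{MSt}.

Let $\cC$ be the category of those modules whose minimal Jacquet module only involves letters. Its irreducible objects are the pure representations. By \cite{BK}, \cite{Rou}, it is the category of finite-dimensional nilpotent modules over the quiver Hecke algebras of type $A_{d-1}^{(1)}$.

We say that $X\in\cC$ contains the \emph{word} $i_1\cdots i_n$ if $\nu^{i_1}\otimes\cdots\otimes\nu^{i_n}$ occurs in $r(X)$. The \emph{weight} of a word is the vector $\beta=(\beta_i)_{i\in\ZZ/d}$ counting its letters. The following facts are standard, see \cite{GV}, \cite{KL}.
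\begin{itemize}
\item $\cC$ is the direct sum of its subcategories of fixed weight. All our modules have a fixed weight $\wt(X)$.
\item There is a duality $X\mapsto X^\circledast$ which fixes irreducible modules, commutes with $r$, and reverses products.
\item The multiplicities of the words in $X$ determine its composition factors. They define a linear form $\mathrm{ch}(X)$ on $U(\mathfrak n)$, where $\mathfrak n$ is the positive part of $\widehat{\mathfrak{sl}}_d$ and words are read as monomials in the Chevalley generators.
\end{itemize}
If the summand $r_{\beta,\gamma}(X)$ of $r(X)$ of weights $(\beta,\gamma)$ is non-zero, we call $\beta$ a \emph{prefix} and $\gamma$ a \emph{suffix} of $X$. The next lemma is a simple case of the semicuspidal decompositions in \cite{TW}.

\begin{lemma}\label{L:cut}
Let $\theta$ be a real linear form on weights. Let $X,Y$ be irreducible, with $\theta\ge0$ on the suffixes of $X$ and $\theta<0$ on the non-zero prefixes of $Y$. Then $r_{\wt X,\wt Y}(X\times Y)=X\otimes Y$. The socle $\cut XY$ of $X\times Y$ is irreducible, occurs with multiplicity one, and is the head of $Y\times X$. Every irreducible $\pi$ is of the form $\cut XY$ for a unique such pair.
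\end{lemma}
\begin{proof}
A prefix of $X\times Y$ is $\wt X$ minus a suffix of $X$ plus a prefix of $Y$. So $\wt X$ is the unique prefix maximizing $(\theta,\deg)$ lexicographically, and only one term of the Geometric Lemma has this weight. The assertions on $X\times Y$ and the uniqueness now follow from Frobenius reciprocity and duality. For existence, take a prefix $\beta$ of $\pi$ maximizing $(\theta,\deg)$ and an irreducible quotient $X\otimes Y$ of $r_{\beta,\gamma}(\pi)$.
\end{proof}
We call $\pi=\cut XY$ the \emph{last cut} of $\pi$ for $\theta$. Exchanging the strict and the weak inequality gives the \emph{first cut}, which has the same properties.

\section{Intertwining operators}\label{S:inter}
For $X\in\rep_n$ and $X'\in\rep_m$ set
\[H(X',X)=\ho_{G_n\times G_m}\bigl(S(\mt_{n,m}),\ \nu^{\frac{n-1}{2}}X\otimes\nu^{\frac{m+1-2n}{2}}X'^\lor\bigr).\]
Two irreducible representations are \emph{lifts} of each other if this space is non-zero.

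\begin{prop}\label{P:models}
For $b\le1-n$ and $c\ge m$ there are natural isomorphisms
\begin{align}
H(X',X)&\cong\ho(X'\times[b,0],\ [b,m-n]\times X),\label{E:one}\\
H(X',X)&\cong H(\nu X^\lor,\nu X'^\lor)\cong\ho([m-n+1,c]\times X',\ X\times[1,c]).\label{E:two}
\end{align}
\end{prop}
\begin{proof}
Let $N=m+1-b\ge n+m$, and let $\Omega$ be the space of pairs $(p,\iota)\in\mt_{n,N}\times\mt_{N,m}$ of matrices of full rank. An element $(g,g',k)$ of $G_n\times G_m\times G_N$ sends $(p,\iota)$ to $(gpk^{-1},k\iota g'^{-1})$. The map $\Omega\ra\mt_{n,m}$, $(p,\iota)\mapsto p\iota$, is a submersion. It is surjective since $N\ge n+m$, and by linear algebra each fibre is a single $G_N$-orbit.

The additive Haar measures induce measures on the fibres, for which small balls have volume a power of the residue characteristic. They are therefore defined and non-zero over $\fl$. Integration along the fibres gives an equivariant map
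\[(S(\Omega)\otimes\nu^{n-m})_{G_N}\ra(\nu^{N-m}\otimes\nu^{n-N})\,S(\mt_{n,m}).\]
Both sides are the compactly supported sections of sheaves on $\mt_{n,m}$, and the map is non-zero on every stalk. The stalks on the left are the twisted coinvariants of a single orbit, so they have dimension at most one. Hence the map is an isomorphism.

Put $\sigma=\nu^{N-m+\frac{n-1}2}X$ and $\sigma'=\nu^{N-\frac{m+1}2}X'$. We have shown that $H(X',X)$ is the space of $G_n\times G_m\times G_N$-invariant forms on $S(\Omega)\otimes\nu^{n-m}\otimes\sigma^\lor\otimes\sigma'$. Now $\Omega$ is a principal $G_n\times G_m$-bundle over a product of two Grassmannians, so the $G_n\times G_m$-coinvariants of this space are
\[\nu^{n-m}\bigl(\nu^{-\frac n2}\times\nu^{\frac{N-n}2}\sigma^\lor\bigr)\otimes\bigl(\nu^{\frac{m-N}2}\sigma'\times\nu^{\frac m2}\bigr).\]
Thus $H(X',X)=\ho_{G_N}(\nu^{\frac{N-1}2}X'\times\nu^{\frac m2},\ \nu^{m-\frac n2}\times\nu^{\frac{N-1}2}X)$. Twisting by $\nu^{\frac{1-N}2}$ gives \eqref{E:one}.

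The Fourier transform identifies $S(\mt_{n,m})$ with the twist of $S(\mt_{m,n})$ by the character $\nu^m\otimes\nu^{-n}$ of $G_n\times G_m$. This is the first isomorphism in \eqref{E:two}. For the second, apply \eqref{E:one}, take contragredients and twist by $\nu$.
\end{proof}

Part (1) of the next lemma is contained in \cite{MS}. We include a proof because we will use it again in another setting.

\begin{lemma}\label{L:split}
Let $\sigma,\sigma'$ be pure and $\tau,\tau'$ inert.
\begin{enumerate}
\item $\sigma\times\tau$ is irreducible, and every irreducible representation is uniquely of this form.
\item $H(\sigma'\times\tau',\sigma\times\tau)$ is isomorphic to $H(\sigma',\sigma)$ if $\tau\cong\tau'$, and is zero otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $U$ be a product of letters and $T$ a product of other cuspidal representations. Then $U\times T\cong T\times U$. No Jacquet module of $T$ involves a letter. Hence
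\begin{itemize}
\item[$(*)$] a product involving a Jacquet factor of $T$ of positive degree has no pure composition factor.
\end{itemize}
Let $\sigma\subseteq U$ and $\tau\subseteq T$. By $(*)$, the only composition factor of $r(\sigma\times\tau)$ whose second entry is pure of degree $\deg\sigma$ is $\tau\otimes\sigma$, and it occurs once. By the two adjunctions, such a factor occurs in the Jacquet module of every irreducible subrepresentation of $\sigma\times\tau\subseteq T\times U$, and of every irreducible quotient. So $\sigma\times\tau$ is irreducible.

Any irreducible $\pi$ embeds in some $U\times T$. Then $r(\pi)$ has a composition factor $\sigma\otimes\tau$ with $\sigma\subseteq U$ and $\tau\subseteq T$. Also, $\pi$ occurs in $\sigma_1\times\tau_1$ for some composition factors $\sigma_1$ of $U$ and $\tau_1$ of $T$. By $(*)$ we get $\sigma_1\otimes\tau_1=\sigma\otimes\tau$, so $\pi=\sigma\times\tau$. Uniqueness follows from $(*)$ as well.

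(2) By (1), $\tau'$ commutes with $[b,0]$. So the space is $\ho(E'\times\tau',E\times\tau)$, where $E'=\sigma'\times[b,0]$ is a quotient and $E=[b,m-n]\times\sigma$ a subrepresentation of a product of letters. Consider a non-zero map from a term $(E_1'\times\tau'_1)\otimes(E'_2\times\tau'_2)$ of the Geometric Lemma to $E\otimes\tau$. Every irreducible subrepresentation of $E$ is pure, so $\tau_1'$ has degree $0$ by $(*)$. The module $r(E')$ is filtered by quotients of tensor products of products of letters. Since no Jacquet module of $\tau$ involves a letter, $E_2'$ has degree $0$. The only term left is the quotient $E'\otimes\tau'$, and the claim follows from \eqref{E:one}.
\end{proof}

For the rest of this section let $d>1$. Each object of $\cC$ lifts functorially to a representation all of whose non-zero subrepresentations and quotients have Iwahori-fixed vectors. By the adjunctions, products inherit this property. Morphisms between such representations do not change on passing to the quotient category. Hence $H$ is defined on $\cC$, Proposition \ref{P:models} holds there, and $H$ is left exact in both variables.

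For $u,v\in\ZZ/d$ with $v-u\equiv\deg X'-\deg X$ we set $H_{u,v}(X',X)=H(\nu^{-u}X',\nu^{-u}X)$. The segments in \eqref{E:one} then end in $u$ and $v$, and those in \eqref{E:two} begin in $v+1$ and $u+1$. Applying $\circledast$ to \eqref{E:one} gives, for irreducible modules,
\begin{equation}\label{E:swap}
H_{u,v}(\pi',\pi)\cong H_{v,u}(\pi,\pi').
\end{equation}

\begin{lemma}\label{L:adj}
Let $Y$ be irreducible and write $H=H_{u,v}$.
\begin{enumerate}
\item If no non-zero prefix of $Y$ is the weight of a segment ending in $u$, then $H(U,X\times Y)\cong H(U_1,X)$, where $U_1\otimes Y$ is the largest quotient of $r(U)$ of this form.
\item If no non-zero prefix of $Y$ is the weight of a segment ending in $v$, then $H(Y\times X',U)\cong H(X',U_1)$, where $U_1\otimes Y$ is the largest submodule of $r(U)$ of this form.
\item If no non-zero suffix of $Y$ is the weight of a segment beginning in $u+1$, then $H(X'\times Y,U)\cong H(X',U_2)$, where $Y\otimes U_2$ is the largest submodule of $r(U)$ of this form.
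\item If no non-zero suffix of $Y$ is the weight of a segment beginning in $v+1$, then $H(U,Y\times X)\cong H(U_2,X)$, where $Y\otimes U_2$ is the largest quotient of $r(U)$ of this form.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{E:one}, the first space in (1) is $\ho(r(U\times Z),(Z'\times X)\otimes Y)$, where $Z,Z'$ are long segments ending in $u,v$. Consider a term $(U_1\times Z_1)\otimes(U_2\times Z_2)$ with $\deg Z_2>0$. The weight of $Z_2$ is not a prefix of $Y$. So by the second adjunction and the decomposition by weights, this term has neither $\ho$ nor $\mathrm{Ext}^1$ to the target. The remaining term gives (1). Part (2) follows by applying $\circledast$, and (3), (4) follow in the same way from \eqref{E:two}.
\end{proof}

\begin{lemma}\label{L:red}
Assume $\theta\ge0$ on the segments ending in $u$ or $v$, and let $\pi=\cut XY$, $\pi'=\cut{X'}{Y'}$ be last cuts for $\theta$. Then $H_{u,v}(\pi',\pi)$ is isomorphic to $H_{u,v}(X',X)$ if $Y\cong Y'$, and is zero otherwise.

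If instead $\theta\le0$ on the segments beginning in $u+1$ or $v+1$, the same holds for first cuts, with the roles of the two factors exchanged.
\end{lemma}
\begin{proof}
Suppose $\pi,\pi'$ are lifts of each other. By Lemma \ref{L:adj}(1),(2), $\wt Y$ is a suffix of $\pi'$ and $\wt Y'$ is a suffix of $\pi$. But $\wt Y$ and $\wt Y'$ are the unique suffixes of $\pi$ and $\pi'$ minimizing $(\theta,\deg)$. So they are equal, and Lemma \ref{L:adj}(1) gives $Y\cong Y'$.

Now assume $Y\cong Y'$. Then $H_{u,v}(\pi',X\times Y)\cong H_{u,v}(X',X)$. No composition factor of $(X\times Y)/\pi$ has the suffix $\wt Y$, so none is a lift of $\pi'$. The claim follows by left exactness. For first cuts use Lemma \ref{L:adj}(3),(4).
\end{proof}

\section{Representations and their skeletons}\label{S:skeleton}
The first entry of the shell of an irreducible representation is its inert factor. By Lemma \ref{L:split} it remains to deal with pure representations.

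\subsection{The case $d=1$}\label{S:done}
Here the shell has no further entries. Let $\Pi_k=\fo^{\times k}$ be the space of locally constant functions on the flag variety of $G_k$. For $D=\mathrm F$, the isomorphism $\mathrm{End}(\Pi_k)\cong\fl[S_k]$ below is \cite[Theorem 2]{Dro}.

Since $q=1$ in $\fl$, the line $\mathbb P^1(D)$ has a $G_2$-invariant measure giving each residue class volume $1$. Let $e_i\in\mathrm{End}(\Pi_k)$ be integration along the $i$-th $\mathbb P^1$-fibration. Restriction to functions on the flag variety over $\mathbb F_q$ maps $\mathrm{End}(\Pi_k)$ to the finite Hecke algebra $\fl[S_k]$, and sends $e_i$ to $1+s_i$. By Frobenius reciprocity $\dim\mathrm{End}(\Pi_k)\le k!$, so this map is an isomorphism.

Let $\Phi=\ho(\Pi_k,-)$. The dimension of $\Phi(X)$ is at most that of the minimal Jacquet module of $X$, with equality for $X=\Pi_k$. By left exactness, equality holds for all subquotients of sums of copies of $\Pi_k$, and $\Phi$ is exact on the category they form. So $\Phi$ is a quotient functor onto the category of $\fl[S_k]$-modules. It matches pure representations with simple modules, and $\ho(X,Y)=\ho(\Phi X,\Phi Y)$ if $X$ is a quotient and $Y$ a subrepresentation of $\Pi_k$.

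The trivial representation goes to the trivial module, as $e_i$ acts on it by $2$. If $X$ and $Y$ are quotients of $\Pi_j$ and $\Pi_k$, the natural map $\Ind(\Phi X\otimes\Phi Y)\ra\Phi(X\times Y)$ is surjective, hence bijective by comparing dimensions.

We define the skeleton $\lambda$ of a pure $\pi$ by $\Phi(\pi)=D_{\lambda^t}$. If $\pi'$ is pure with skeleton $\mu$, then \eqref{E:one} gives
\begin{equation}\label{E:sym}
H(\pi',\pi)\cong\ho_{S_N}\bigl(\Ind(D_{\mu^t}\otimes\fo),\ \Ind(\fo\otimes D_{\lambda^t})\bigr).
\end{equation}

\subsection{Cores}\label{S:core}
From now on $d>1$. For $i\in\ZZ/d$ with $i\ne0,a$, set $\theta_i(\beta)=\beta_{i+1}-\beta_i$. This form satisfies both hypotheses of Lemma \ref{L:red} for $(u,v)=(0,a)$. A module is a \emph{core} if each $\theta_i$ is $\le0$ on its prefixes and $\ge0$ on its suffixes. Subquotients and products of cores are cores.

Given an irreducible module, run cyclically through the $\theta_i$ in a fixed order. Each time, discard the right factor of the last cut, and then the left factor of the first cut of what remains. The process stabilizes at an irreducible core. The discarded factors, in order, are the next entries of the shell.

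By Lemma \ref{L:red}, lifts have the same discarded factors, and the multiplicity is that of their cores. The lemma also shows that every lift of the core of $\pi$ is the core of a unique lift of $\pi$. Indeed, if $\cut XY$ is a last cut and $X'$ is a lift of $X$, then the last cut of $X'$ has trivial right factor, so $\cut{X'}Y$ is a last cut. The same applies to first cuts.

Let $V=[1,d]$ and $\delta=\wt V$. Let $\cS\subseteq\cC$ be the category of subquotients of sums of the modules $V^{\times k}$.

\begin{cited}[{\cite[Theorems 4, 5, 9 and \S1.4]{KM}}]\label{T:KM}
The category $\cS$ is equivalent to the category of strict polynomial functors of finite length over $\fl$, with $\times$ corresponding to $\otimes$. It is stable under the functors $r_{j\delta,k\delta}$. An object contains the word $1^{k_1}\cdots d^{k_1}1^{k_2}\cdots d^{k_2}\cdots$ if and only if $(k_1,k_2,\ldots)$ is a weight of the corresponding functor.
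\end{cited}
We use the same notation for a functor and its module.

\begin{lemma}\label{L:corezero}
If $a=0$, the irreducible cores are the $L(\lambda)$. Moreover $[1,kd]=\Lambda^k$.
\end{lemma}
\begin{proof}
The objects of $\cS$ are cores. Conversely, consider the root partition of an irreducible core in the sense of \cite[Theorem 1]{KM}, for a balanced order with $1$ as the affine vertex. It cannot begin with a real root $\succ\delta$, since some $\theta_i$ is positive on such a root. As the total weight is a multiple of $\delta$, it contains no real root at all. By \cite[Theorem 2]{KM}, the core is then a product of imaginary modules of the $d-1$ colours.

Each colour is given by an irreducible module of weight $\delta$, and $V$ is the only such module containing the word $1\,2\cdots d$. Any other word of weight $\delta$ has a prefix on which some $\theta_i$ is positive. So by \cite[Theorem 10]{KM} only the colour $V$ occurs. Finally, $[1,kd]$ is a core whose only dominant weight is $(1^k)$.
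\end{proof}
For $a=0$ the skeleton is the partition $\lambda$ for which the core is $L(\lambda)$.

\subsection{Two letters}
From now on $a\neq0$. Set
\[y=[1,a],\qquad x=[a+1,d].\]
The weights killed by all $\theta_i$ are the sums $jx+ky$ of the weights of $x$ and $y$. We call $h(jx+ky)=j-k$ the \emph{height} and $j+k$ the \emph{length}.

\emph{In what follows all modules are cores, prefixes and suffixes are required to be of the form $jx+ky$, and words are words in $x$ and $y$.} Jacquet factors of cores at such weights are cores, and the Geometric Lemma at such a weight only involves such weights. So Lemma \ref{L:cut} holds with this convention. A prefix of a core which is the weight of a segment ending in $0$ or $a$ is automatically killed by all $\theta_i$, and similarly for suffixes. So Lemmas \ref{L:adj} and \ref{L:red} hold as well, for $u,v\in\{0,a\}$.

An alternating word in $x,y$ denotes the corresponding segment. For example $\Lambda^k=(yx)^k$. In \eqref{E:one} we always take segments beginning with $y$.

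The \emph{width} $w(X)$ is the difference between the largest and the smallest height of a prefix of $X$. Let $\ep_x(X)$, respectively $\ep_x^*(X)$, be the largest $k$ such that $kx$ is a suffix, respectively a prefix, of $X$, and similarly for $y$. The modules $x^k=x^{\times k}$ and $y^k$ are irreducible, since the segments involved are unlinked \cite{MS}. Each statement below has a version with $x$ and $y$ exchanged, and a \emph{mirror} version in which words are read backwards.

For simple roots the next inequality is a known property of the crystal $B(\infty)$, see \cite{LV}.

\begin{lemma}\label{L:jump}
If $X\neq0$, then $\ep_x(X)+\ep_x^*(X)\ge2h(X)$ and $\ep_y(X)+\ep_y^*(X)\ge-2h(X)$.
\end{lemma}
\begin{proof}
Let $\theta$ be a generic positive combination of the $\theta_i$, and write $\mathfrak n=\mathfrak n_+\oplus\mathfrak n_0\oplus\mathfrak n_-$ according to the sign of $\theta$. Since $X$ is a core, $\mathrm{ch}(X)$ kills $\mathfrak n_+U(\mathfrak n)$ and $U(\mathfrak n)\mathfrak n_-$. By the PBW theorem it is non-zero on $U=U(\mathfrak n_0)$.

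Write $\mathfrak n_0=\mathbb Ce\oplus\mathfrak m$, where $e$ is a root vector of weight $x$ and $\mathfrak m$ is the sum of the other root spaces. Then $\mathfrak m$ is a locally finite module for the $\mathfrak{sl}_2$ of the root $x$. Let $k=\ep_x^*(X)$ and $l=\ep_x(X)$, so that $\mathrm{ch}(X)$ kills $e^{k+1}U+Ue^{l+1}$. Under left multiplication by $e$, the space $U/Ue^{l+1}$ is the tensor product of $U(\mathfrak m)$ with the irreducible $\mathfrak{sl}_2$-module of dimension $l+1$. Its part of weight $\wt X$ has $\mathfrak{sl}_2$-weight $2h(X)-l$. If this exceeded $k$, that part would lie in the image of $e^{k+1}$, and $\mathrm{ch}(X)$ would vanish on $U$.
\end{proof}

Every irreducible core embeds in a product of irreducible cores without proper non-zero prefixes. Let $J\ne x,y$ be one of the latter. Lemma \ref{L:jump} gives $h(J)=0$. It then gives $\ep_x=1$ for every composition factor of $J\times x$. Since $J\otimes x$ is the whole Jacquet module of $J\times x$ at the suffix $x$, the product $J\times x$ is irreducible. So is $J\times y$.

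Hence the proof of Lemma \ref{L:split} applies to cores, with $x,y$ as the letters and the modules $J$ in place of the other cuspidal representations. We use ``pure'' and ``inert'' in this new sense from now on. The inert factor of the core is the last entry of the shell. An irreducible core is pure if and only if it contains a word in $x,y$. In particular, if a pure module embeds in $X\times Y$ with $X,Y$ irreducible, then $X$ and $Y$ are pure.

\subsection{Strings and triples}
Let $\pi$ be pure. Lemma \ref{L:cut} with $\theta(x)=-1$ and $\theta(y)\gg0$ gives $\pi=\cut{\pi_1}{x^{k_1}}$, where $k_1=\ep_x(\pi)$. Likewise $\pi_1=\cut{\pi_2}{y^{k_2}}$, and so on. The \emph{string} $(k_1,k_2,\ldots)$ determines $\pi$, and we write $\pi=T_x(k_1,k_2,\ldots)$. It is the lexicographically largest sequence for which $\pi$ contains the word $\cdots y^{k_2}x^{k_1}$. We define $T_y$ by starting with $y$, and $T_x^*,T_y^*$ by reading from the left.

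\begin{lemma}\label{L:string}
The pure modules with $h\ge0$ on all suffixes are the $T_x(\kappa)$, where $\kappa$ runs over all partitions, and $w(T_x(\kappa))=\kappa_1$. If $h>0$ on all non-zero suffixes, then $\kappa$ is strict.
\end{lemma}
\begin{proof}
Given $\kappa$, take the product of the alternating words which end in $x$ and have lengths $\kappa^t_1,\kappa_2^t,\ldots$. It has $h\ge0$ on all suffixes, and its lexicographically largest sequence is $\kappa$. So it has a composition factor $T_x(\kappa)$.

Conversely, let $X$ be pure with $h\ge0$ on all suffixes, and let $X=\cut{X_1}Y$ be its last cut for $-h$. Put $k=h(Y)=w(X)$. The non-zero prefixes of $Y$ have heights in $\{1,\ldots,k\}$. If $y$ occurred in $Y$, we would get $\ep_x^*(Y)\le k$ and $\ep_x(Y)<k$, contradicting Lemma \ref{L:jump}. So $Y=x^k$. Now $h\le0$ on the suffixes of $X_1$ and $w(X_1)\le k$, and we conclude by induction.

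Assume $h>0$ on the non-zero suffixes of $X$. Then $w(X_1)<k$. By induction it suffices to exclude a non-zero suffix $\gamma$ of $X_1$ of height $0$. It would give $X\hra X_2\times C$ with $C$ pure of weight $\gamma+kx$. This $C$ has width $k$ and $h\ge0$ on all prefixes. By the mirror version of the first part, $kx$ is a prefix of $C$. Then $\gamma$ is a suffix of $X$, a contradiction.
\end{proof}

By Theorem \ref{T:KM}, the module $L(\lambda)$ contains the word $y^{k_1}x^{k_1}y^{k_2}x^{k_2}\cdots$ if and only if $(k_1,k_2,\ldots)$ is one of its weights. It has height $0$, and $h\ge0$ on its suffixes. A partition with alternating sum $0$ has its parts in equal pairs. Hence
\[L(\lambda)=T_x(\lambda_1,\lambda_1,\lambda_2,\lambda_2,\ldots)=T_y^*(\lambda_1,\lambda_1,\lambda_2,\lambda_2,\ldots),\]
and these are all the pure modules of height $0$ with $h\ge0$ on suffixes. On $\cS$, both notions of width agree with $\ep_y^*$.

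Now cut a pure module $\pi$ at the first and at the last maximum of $h$. We get
\[\pi=\cut{\cut{T_x(P)}{L(\lambda)}}{T^*_y(I)}=\cut{T_x(P)}{\cut{L(\lambda)}{T_y^*(I)}}\]
with $P$ and $I$ strict. The triple $s=(P,\lambda,I)$ is the \emph{skeleton} of $\pi$. The next proposition should be compared with the description of $\widehat{\mathfrak{sl}}_2$ polytopes in \cite{BDKT}, \cite{TW}.

\begin{prop}\label{P:triples}
\begin{enumerate}
\item The skeleton is a bijection from pure modules to triples, and $w(\pi)=w(s)$.
\item The skeleton of $\pi$ formed with $x$ and $y$ exchanged is $\ol s$.
\item The first entry of the skeleton of $T_x(\kappa)$ is the set of parts of $\kappa$ of odd multiplicity.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Write $\pi=\cut{T_x(\kappa)}{T_y^*(I)}$. If $w(\pi)\le W$, the parts of $\kappa$ and $I$ are at most $W$. So the generating function of the pure modules of width $\le W$, counted by length, is coefficientwise at most
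\[f_W(t)=\prod_{k=1}^W\frac{1+t^k}{1-t^k}.\]
On the other hand, a product of at most $W$ alternating words has width $\le W$, and the multiplicities of the words in it are given by the shuffle product. Consider those products which do not involve two different words of the same length. Their shuffle products are linearly independent. Indeed, they are the characters of the aperiodic standard modules of the complex affine Hecke algebras with parameter $-1$, and these form a basis of the Grothendieck group \cite[\S2]{LTV}. Their generating function is the coefficient of $z^W$ in
\[\frac1{1-z}\prod_{k\ge1}\frac{1+zt^k}{1-zt^k},\]
which is $f_W(t)$ by the $q$-binomial theorem. So the upper bound is attained. This means that all pairs $(\kappa,I)$ occur and that $w(\pi)=\max(\kappa_1,\max I)$. Together with the mirror statement, this proves (1).

(2) Let $W=w(\pi)>0$. Denote the data formed with $x,y$ exchanged by $\kappa^\sharp$ and $(P^\sharp,\lambda^\sharp,I^\sharp)$. If $W\in I^\sharp$, the last maximum of $h$ comes after the last minimum. If $W\in I$, it comes before. So $W\in I^\sharp$ implies $W\notin I$. By (1), among the pure modules of given length and width $W$, equally many satisfy $W\in I^\sharp$ and $W\notin I$: move a part $W$ from one partition to the other. Hence $W$ lies in exactly one of $I$ and $I^\sharp$.

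Say $W\in I^\sharp$, so that $\kappa_1=W$. The suffix $Wx+\wt T^*_y(I)$ starts at a minimum, and the suffix $\wt T_x^*(I^\sharp)-Wx$ starts at a maximum. Therefore $|I^\sharp|\le W+|I|\le|I^\sharp|$. Computing the Jacquet module at the last minimum and the last maximum in two ways now gives
\[T_y(\kappa^-)\otimes x^W\otimes T_y^*(I)=T_y(\kappa^\sharp)\otimes x^W\otimes T_y^*(I^\sharp\setminus\{W\}).\]
Thus $I^\sharp=I\sd\{W\}$. By the mirror argument $P^\sharp=P\sd\{W\}$.

To find $\lambda^\sharp$, we show that for $k\le W$ the module $\pi$ contains a word $u\,x^Wy^kx^k\,u'$ if and only if it contains $u\,x^ky^kx^W\,u'$. By mirror symmetry it suffices to show that an irreducible $C$ of width $W$ containing $x^Wy^kx^k$ contains $x^ky^kx^W$. We have $C=T_x^*(W,k,k)\subseteq x^{W-k}\times T_x^*(k,k,k)$, and $\ep_x(C)=W$ by Lemma \ref{L:string}. The Jacquet module of this product at the suffix $Wx$ is irreducible and contains $x^ky^kx^W$, as required.

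Exchanging $x$ and $y$ if necessary, assume $W\in P$. We move $x^W$ across the words $y^{k_1}x^{k_1}y^{k_2}x^{k_2}\cdots$ of $L(\lambda)$. If $W\notin I$, we find that $L(\lambda)$ and $L(\lambda^\sharp)$ have the same weights. If $W\in I$, we find that $(k_1,\ldots,k_j)$ is a weight of $L(\lambda)$ if and only if $(k_1,\ldots,k_j,W)$ is a weight of $L(\lambda^\sharp)$. In both cases $\lambda^\sharp=\ol\lambda$.

(3) For $\pi=T_x(\kappa)$ we have $\kappa^\sharp=\kappa^-$ and $P=P^\sharp\sd\{\kappa_1\}$. Now use induction.
\end{proof}

The functor $X\mapsto\nu X^\lor$ maps cores for $a$ to cores for $d-a$. It reverses words and exchanges the two letters, so it acts on skeletons by $s\mapsto s^\dagger$. The twist by $\nu^{-a}$ also maps cores for $a$ to cores for $d-a$. It only exchanges the letters, so it acts by $s\mapsto\ol s$. By \eqref{E:two} and \eqref{E:swap}, \emph{passing to an equivalent pair of skeletons preserves the multiplicity}, provided we replace $a$ by $d-a$ at each step.

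\section{Theta correspondence in type II}\label{S:theta}
In the first two subsections $a\ne0$ and $H=H_{0,a}$. The modules $\pi,\pi'$ are pure, with skeletons $s=(P,\lambda,I)$ and $s'=(P',\mu,I')$.

\subsection{The support of the correspondence}
\begin{prop}\label{P:support}
Assume $H(\pi',\pi)\neq0$, and let $M,M'$ be the largest heights of prefixes of $\pi,\pi'$. Then either $M=M'+1$ and $(s,s')$ is adjacent, or $M=M'$ and $(s'^\dagger,s^\dagger)$ is adjacent.
\end{prop}
\begin{proof}
Comparing weights in \eqref{E:one} gives $h(\pi)=h(\pi')+1$. Let $W=w(\pi)$. By Lemma \ref{L:adj}(1), (3) and (4) there are irreducible modules $U_1,U_2,U_3$ with
\begin{equation}\label{E:three}
\pi'\hra U_1\times T_y^*(I),\qquad T_x(P')\otimes U_2\subseteq r(\pi),\qquad\pi'\hra T_y(P\sd\{W\})\times U_3.
\end{equation}
The first two relations give $M'\le M\le M'+1$. The symmetry $\dagger$ exchanges the two possibilities, so assume $M=M'+1$.

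Then $h(U_1)=M'$, so the first relation is the last cut of $\pi'$, and $I=I'$. If $W\notin P$, then $T_y(P\sd\{W\})$ has a prefix of height $M$, contradicting the third relation. So $W\in P$. The third relation also gives a prefix of $\pi'$ of height $M-W$, so $w(\pi')\ge W-1$. By the second relation the prefixes of $T_x(P')$ have heights between $M-W$ and $M-1$, so the elements of $P'$ are smaller than $W$.

Let $T_x(\kappa)$ and $T_x(\kappa')$ be the left factors of the last cuts of $\pi$ and $\pi'$. By Lemma \ref{L:adj}(1), $H(T_x(\kappa'),T_x(\kappa))\ne0$. We claim that this alone implies
\[\kappa_1'\le\kappa_1\qquad\text{and}\qquad P\sd P'=\{k-1,k\}\text{ for some }k\ge1.\]
This finishes the proof, since then $w(\pi')\le W$ and $k=W$.

Lemma \ref{L:adj}(2) with $Y=x^{\kappa_1'}$ gives $\kappa'_1\le\kappa_1$. In case of equality it also gives, with \eqref{E:swap}, that $H_{a,0}(T_y(\kappa^-),T_y(\kappa'^-))\neq0$. This is the same situation with $x,y$ exchanged, and the claim follows by induction from Proposition \ref{P:triples}(3).

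If $\kappa_1'<\kappa_1$, embed $T_x(\kappa)$ in $T_y(\kappa^-)\times x^{\kappa_1}$ and apply Frobenius reciprocity in \eqref{E:one}. A segment has $\ep_x\le1$. So $\kappa_1=\kappa_1'+1$, a single term of the Geometric Lemma contributes, and $H_{a,a}(T_y(\kappa'^-),T_y(\kappa^-))\neq0$. By Lemma \ref{L:red}, the first cuts of these two modules for $-h$ have the same left factor. By Proposition \ref{P:triples}(3), $\kappa^-$ and $\kappa'^-$ have the same parts of odd multiplicity, and the claim holds with $k=\kappa_1$.
\end{proof}

\begin{lemma}\label{L:normal}
Every adjacent pair is equivalent to a regular or an exceptional pair.
\end{lemma}
\begin{proof}
Suppose $(s,s')$ is neither. If $w(s')=W\in I$, then
\[(\ol{s'},\ol s)=\bigl((P'\cup\{W\},\ast,I\setminus\{W\}),\ (P\setminus\{W\},\ast,I\setminus\{W\})\bigr)\]
is regular. Otherwise $w(s')=W-1\in I\cap P'$, and
\[(\ol s^{\,\dagger},\ol{s'}^{\,\dagger})=\bigl((I\cup\{W\},\ast,P\setminus\{W\}),\ (I\setminus\{W-1\},\ast,P\setminus\{W\})\bigr)\]
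is regular.
\end{proof}

\subsection{Computing the multiplicities}
We first remove $I$, and then the common part of $P$ and $P'$.

\begin{lemma}\label{L:right}
Let $(s,s')$ be adjacent, and let $X,X'$ have skeletons $(P,\lambda,\emptyset)$, $(P',\mu,\emptyset)$. Then $H(\pi',\pi)$ embeds in $H(X',X)$. If $(s,s')$ is regular, this is an isomorphism.
\end{lemma}
\begin{proof}
By Lemma \ref{L:adj}(1), $H(\pi',X\times T_y^*(I))\cong H(X',X)$. If $w(s')\notin I$, the second alternative of Proposition \ref{P:support} is impossible for any lift of $\pi'$. So the skeleton of every lift of $\pi'$ has last entry $I$. In particular no composition factor of $(X\times T_y^*(I))/\pi$ is a lift of $\pi'$.
\end{proof}

Set $R_k=T_x(k,k-1)$ for $k\ge1$. These are the only irreducible cores of height $1$ with $h>0$ on all non-zero suffixes. Indeed, such a core has no inert factor, and the $(k,k-1)$ are the only strict partitions with alternating sum $1$.

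For the next three lemmas, let $Y'$ and $\widetilde Y$ be pure with skeletons $(\emptyset,\mu,I)$ and $(\emptyset,\eta,I)$, and let $W=w(\widetilde Y)\ge1$. By Lemma \ref{L:string}, $\widetilde Y=\cut{y^W}{Y_0}$ with $h\ge0$ on the prefixes of $Y_0$. For $A\subseteq\{1,\ldots,W-2\}$ put
\[Y_A=\cut{T_y(A\cup\{W-1\})}{Y_0},\qquad Y=Y_\emptyset,\qquad Y'_A=\cut{T_x(A)}{Y'}.\]
By Proposition \ref{P:triples}(2) there are two cases.
\begin{enumerate}
\item[(i)] If $\eta_1=W$, then $Y_A$ has skeleton $(A\cup\{W-1,W\},\eta^-,I)$.
\item[(ii)] If $\eta_1<W$, then $Y_A$ has width $W-1$, and its first cut is $\cut{T_x(A)}Y$.
\end{enumerate}

\begin{lemma}\label{L:left}
$H(Y'_A,Y_A)\cong H(Y',Y)$.
\end{lemma}
\begin{proof}
Let $\beta=\wt T_x(A)$. We first show that $r_{\beta,\gamma}(Y_A)=T_x(A)\otimes Y$. This is clear in case (ii).

In case (i) we have first cuts $Y_A=\cut T{Y_1}$ and $Y=\cut{R_W}{Y_1}$, where $T=T_x(A\cup\{W-1,W\})$. An irreducible right Jacquet factor of $T$ of height $1$ is some $R_k$, and $k\le w(T)=W$. Suppose $\beta=\beta_1+\beta_2$, with $\beta_1$ a prefix of $T$ and $\beta_2$ a prefix of $Y_1$. Then $h(\beta_1)\le h(T)-1=h(\beta)$ and $h(\beta_2)\le0$. So $\wt T-\beta_1=\wt R_W+\beta_2$ is a suffix of $T$ of height $1$, which forces $\beta_2=0$.

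Every composition factor of the Jacquet module of $T$ at $\beta$ has second entry $R_W$. Restricting further to the weights $(\beta,(W-1)y,Wx)$ gives the irreducible module $T_x(A)\otimes y^{W-1}\otimes x^W$, so this Jacquet module is $T_x(A)\otimes R_W$. Thus
\[0\neq r_{\beta,\gamma}(Y_A)\subseteq r_{\beta,\gamma}(T\times Y_1)=T_x(A)\otimes(R_W\times Y_1).\]
The right side has socle $T_x(A)\otimes Y$, of multiplicity one. Since $r_{\beta,\gamma}(Y_A)$ is self-dual, it equals this socle.

Lemma \ref{L:adj}(3) now gives $H(Y'\times T_x(A),Y_A)\cong H(Y',Y)$. Let $\sigma$ be a composition factor of $Y'\times T_x(A)$ which is a lift of $Y_A$. In case (i), its prefixes have height at most $h(T)-1$, so the first alternative of Proposition \ref{P:support} holds. In case (ii), $w(Y_A)\notin A$, so the second alternative holds. In both cases the skeleton of $\sigma$ has first entry $A$, so $\beta$ is a prefix of $\sigma$. Hence $\sigma$ does not occur in the kernel of $Y'\times T_x(A)\sra Y'_A$, and the lemma follows.
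\end{proof}

Below, $\Lambda$ stands for long segments $\Lambda^k$ of the appropriate degrees.

\begin{lemma}\label{L:key}
$H(Y',Y)$ is the subspace of
\[H_{0,0}(Y',y\times Y)=\ho(Y'\times\Lambda,\ \Lambda\times y\times Y)\]
consisting of the maps whose image has $\ep_y^*\le W$.
\end{lemma}
\begin{proof}
Let $Z=(yx)^ky\subseteq\Lambda^k\times y$, with quotient $Q$. By \eqref{E:one}, $H(Y',Y)$ consists of the maps with image in $Z\times Y$, and $\ep_y^*(Z\times Y)=W$. So it suffices to show that every non-zero submodule of $Q\times Y\subseteq Q\times y^{W-1}\times Y_0$ has $\ep_y^*>W$.

The modules $Z$ and $\Lambda^k\times y$ have the same Jacquet module at the suffix $y$, so $\ep_y(Q)=0$. A composition factor of $Q\times y^{W-1}$ therefore has height $-W$ and $\ep_y\le W-1$. By Lemma \ref{L:jump} it has $\ep_y^*\ge W+1$. Now apply Frobenius reciprocity.
\end{proof}

Note that $y\times Y\subseteq y^W\times Y_0$ has socle $\widetilde Y$, and that $\ep_y^*<W$ on the quotient by this socle.

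\begin{lemma}\label{L:base}
\begin{enumerate}
\item If $w(Y')<W$, then $\dim H(Y',Y)\ge c_W(L(\mu),L(\eta))$.
\item If $I=\{W\}$, then $\dim H(Y',Y)=c_W(L(\mu),L(\eta))$.
\item If $I=\emptyset$, then $\dim H(Y',Y)=c_W(L(\mu),\nabla^\circ(\eta))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Lemma \ref{L:red} for $\theta=h$ gives
\begin{equation}\label{E:dropI}
H_{0,0}(Y',\widetilde Y)\cong H_{0,0}(L(\mu),L(\eta))=\ho(L(\mu)\times\Lambda,\ \Lambda\times L(\eta)).
\end{equation}

(1) Here $\ep_y^*(Y'\times\Lambda)\le W$, so the condition in Lemma \ref{L:key} is empty and $H(Y',Y)$ contains the space \eqref{E:dropI}.

(2) Let $0\neq\phi\in H_{0,0}(Y',y\times Y)$, and let $J\subseteq y\times Y$ be the smallest submodule with $\phi\in H_{0,0}(Y',J)$. An irreducible quotient $\sigma$ of $J$ satisfies $H_{0,0}(Y',\sigma)\ne0$. It has $\ep_y(\sigma)=W$ by Lemma \ref{L:red}, and height $-W$. So $\ep_y^*(\sigma)\ge W$ by Lemma \ref{L:jump}. This forces $J=\widetilde Y$.

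The isomorphism \eqref{E:dropI} is given by the Jacquet functor at the suffix $Wy$. Let $\Sigma$ be the image of $\phi$, and $\Sigma_0\in\cS$ the image of the corresponding map. We have to show that $\ep_y^*(\Sigma)\le W$ if and only if $\Sigma_0$ has width $\le W$. The forward implication is clear, as $\Sigma_0\otimes y^W$ is a Jacquet module of $\Sigma$.

For $U\in\cS$, let $j(U)$ be the image of the map $y^W\times U\ra U\times y^W$ which induces the identity of $U\otimes y^W$. The functor $j$ preserves sums, injections and surjections. Every non-zero submodule or quotient of $\Sigma$ has the suffix $Wy$, so $\Sigma=j(\Sigma_0)$. By (P3) it remains to show $\ep_y^*(j(U))\le W$ for $U=\Lambda^{k_1}\times\cdots\times\Lambda^{k_W}$. The product of the $W$ segments $(yx)^{k_i}y$ has Jacquet module $U\otimes y^W$ at the suffix $Wy$. So the map defining $j(U)$ factors through this product, which has $\ep_y^*=W$.

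(3) Here $\eta=(W,\eta^-)$, $\widetilde Y=L(\eta)$ and $Y=\cut{R_W}{L(\eta^-)}$. Let $E$ be the largest submodule of $y\times Y$ lying in $\cS$. By Frobenius reciprocity and Theorem \ref{T:KM}, every map in Lemma \ref{L:key} lands in $\Lambda\times E$. So $\dim H(Y',Y)=c_W(L(\mu),E)$. By (P1), $E$ embeds in $\nabla^\circ(\eta)$. It remains to embed $\nabla^\circ(\eta)$ in $y\times Y$.

We use the following observation twice. Let $L\in\cS$ be irreducible. A composition factor of $(R_k\times L)/\cut{R_k}L$ has maximal height $1$, and its first cut starts with some $R_j$, $j>k$. In particular it has width $>k$.

First, the product $V\times R_k$ has irreducible head $\cut{R_k}V$, of width $k$ and multiplicity one. It is reducible, since it has $\ep_x=k+1$. By the observation, its other composition factors are $R_{k+1}$. So $R_{k+1}\hra V\times R_k$. By induction and duality, $x\times V^{\times(W-1)}\sra R_W$. Consider the composite
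\[V^{\times W}\hra y\times x\times V^{\times(W-1)}\sra y\times R_W\hra y^W\times x^W.\]
All four modules have Jacquet module $y^W\otimes x^W$ at the weights $(Wy,Wx)$, so the composite is non-zero. Its image has socle $\cut{y^W}{x^W}=L(W)$. Since $L(W)$ occurs once in $V^{\times W}$, there is only one quotient with this socle, namely $\Sym^W$. By (P2) we obtain
\[\nabla^\circ(\eta)\hra\Sym^W\times L(\eta^-)\hra y\times R_W\times L(\eta^-).\]
By Frobenius reciprocity this embedding lands in $y\times J$, where $J\subseteq R_W\times L(\eta^-)$ and $y\otimes J$ is a quotient of $r(\nabla^\circ(\eta))$. So $w(J)\le W$, and the observation gives $J=Y$.
\end{proof}

\subsection{Proofs of the main theorems}
\begin{proof}[Proof of Theorem \ref{T:zero}]
By Lemmas \ref{L:split} and \ref{L:red}, lifts have the same shell, and removing a common shell does not change the multiplicity. If $a=0$ and $d>1$, the formula follows from \eqref{E:one}, Theorem \ref{T:KM} and Lemma \ref{L:corezero}.

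Let $\lambda^t,\mu^t$ be $\ell$-regular. Then $L(\mu)\otimes\Lambda$ is a quotient and $\Lambda\otimes L(\lambda)$ a subfunctor of the $N$-th tensor power. Hence the Schur functor, twisted by the sign, identifies the space defining $c_\infty(L(\mu),L(\lambda))$ with the right side of \eqref{E:sym}. This settles the case $d=1$. It also shows that $c_\infty(L(\mu),L(\lambda))=d_{\lambda^t,\mu^t}$, since $S_{N-r}\backslash S_N/S_{N-s}=\mathfrak{PP}_{r,s}$ for $N\ge r+s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
We may assume that $\pi,\pi'$ are pure cores. The vanishing statement follows from Proposition \ref{P:support} and Lemma \ref{L:normal}. By the symmetries at the end of Section \ref{S:skeleton}, we may assume that $(s,s')$ is itself regular or exceptional. Let $X,X'$ be as in Lemma \ref{L:right}.

Suppose $W-1\notin P'$. Take $A=P'$ and $\eta=(W,\lambda)$. Lemmas \ref{L:left} and \ref{L:base}(3) give $\dim H(X',X)=c_W(L(\mu),\nabla^\circ(\eta))$. By Lemma \ref{L:right}, this is the multiplicity for a regular pair and an upper bound for an exceptional pair. For the lower bound, keep $I$ and apply Lemmas \ref{L:left} and \ref{L:base}(1).

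Suppose $W-1\in P'$, so that the pair is regular, and put $A=P\setminus\{W\}$. Apply \eqref{E:swap} to $H(X',X)$ and twist by $\nu^{-a}$. By Proposition \ref{P:triples}(2), this turns $X$ into $Y_A'$ and $X'$ into $Y_A$, where $Y'$ and $\widetilde Y$ have skeletons $(\emptyset,\lambda,\{W\})$ and $(\emptyset,\mu,\{W\})$. By Lemmas \ref{L:right}, \ref{L:left} and \ref{L:base}(2), the multiplicity is $c_W(L(\lambda),L(\mu))$. By duality of polynomial functors this equals $c_W(L(\mu),L(\lambda))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:product}]
The upper bounds follow from Lemma \ref{L:pieri}. If $\max(n,m)<d\ell$, then $|\lambda|,|\mu|<\ell$. So $\nabla(\lambda)$ and $\nabla(\mu)$ are simple, and $\nabla^\circ(W,\lambda)=\nabla(W,\lambda)$ by (P2). Lemma \ref{L:pieri} gives equality for $a=0$ and for regular pairs. For an exceptional pair, $W\ge2$, and the module with skeleton $s$ involves each of $x$ and $y$ at least $W+|\lambda|$ times. So $W+|\lambda|<\ell$, and the two bounds in Theorem \ref{T:main} coincide.
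\end{proof}

\begin{proof}[Proof of Theorem \ref{T:howe}]
The condition says that none of $m-n+1,\ldots,m$ is divisible by $d$. Equivalently, $n<d-a$.

Suppose $n\ge n_0=d-a$, and put $m_0=m-n+n_0$, a positive multiple of $d$. Evaluation at $0$ and the Haar measure on $\mt_{n_0,m_0}$ give non-zero elements of
\[H([1-n_0,m_0-n_0],[1-n_0,0])\qquad\text{and}\qquad H([1,m_0],[m_0-n_0+1,m_0]).\]
The second arguments are the same character, and the two distributions are linearly independent. So this character has two lifts, or one lift of multiplicity at least two. Multiplying by an inert representation of $G_{n-n_0}$ and using Lemma \ref{L:split}, we see that Howe duality fails for $(n,m)$.

Now suppose $n<d-a$. Then the core of $\pi\in\irr_n$ has degree $0$ if $a=0$, and is some $y^k$ if $a\neq0$. So $\pi$ is determined by its shell, and distinct elements of $\irr_n$ have no common lift. By Section \ref{S:core} it remains to show that the core has exactly one lift of the right degree, with multiplicity one.

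By Lemma \ref{L:pieri}, for $\lambda_1\le W$ the number $c_W(L(\emptyset),L(\lambda))=c_W(L(\lambda),L(\emptyset))$ is $1$ if $\lambda=(1^j)$ for some $j\ge0$, and $0$ otherwise. This settles the case $a=0$. Let $a\neq0$. Since $y^k$ has maximal height $0$, Proposition \ref{P:support} shows that its lifts have skeletons $(\emptyset,\lambda,\{k+1\})$ with $\lambda_1\le k+1$. After applying $\dagger$ the pair is regular. So by Theorem \ref{T:main} the multiplicity is $1$ if $\lambda=(1^j)$ and $0$ otherwise. In both cases the degree forces $j=(m-n-a)/d$.
\end{proof}

\begin{rem}\label{R:example}
For any $a\neq0$, the skeletons $(\{2\},(1^k),\emptyset)$ and $(\{1\},(1^k),\emptyset)$ form a regular pair. Its multiplicity is $k+1$ by Lemma \ref{L:pieri}.

The smallest case can be checked without Theorem \ref{T:main}. Let $d=2$, $n=4$, $m=3$, $\pi'=[-2,0]$ and $\pi=[0,0]\times\pi'$. By Lemma \ref{L:jump}, $\pi$ is irreducible as an object of $\cC$. The space $H(\pi',\pi')$ consists of the $G_3\times G_3$-invariant distributions on $\mt_{3,3}$. It contains evaluation at $0$ and, since $q^2=1$ in $\fl$, integration over the matrices of rank at most $2$. The inclusion $[b,0]\hra[b,-1]\times[0,0]$ and \eqref{E:one} embed $H(\pi',\pi')$ in $H(\pi',\pi)$. So the multiplicity is at least $2$, although $n\not\equiv m$ mod $d$.
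\end{rem}

\begin{rem}
For $d>1$ the range in Theorem \ref{T:product} is sharp. Take $n=m=d\ell$ and $\lambda=\mu=(\ell)$. By Steinberg's tensor product theorem $L(\ell)\otimes\Lambda^k$ is simple. So the multiplicity is $1$, while $p_\infty(\lambda,\mu)=2$.
\end{rem}

\end{document}
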